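# Tree-automatic groups: the rationals and finitely generated subgroups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A group is tree-automatic if its elements can be coded by finite labelled trees so that a tree automaton checks the multiplication. We prove that the additive group of the rationals is not tree-automatic, and that a finitely generated group is tree-automatic exactly when it is virtually abelian. Both facts were known for automata on words, through growth estimates that fail for trees. More generally, all finitely generated subgroups of a tree-automatic group are virtually abelian, and a tree-automatic abelian group becomes free once finitely many primes are inverted. The tools are the composition theorem for monadic theories and Ramsey's theorem.

## 0. Introduction

Let $T=\{0,1\}^*$ be the full binary tree, with its order and its two successor relations. Monadic formulas over $T$ may quantify over nodes and over sets of nodes. The *presentation problem* for a countable group $G$ asks whether the elements of $G$ can be identified with $l$-tuples of finite subsets of $T$, for some $l$, so that for some monadic formula $\mu$
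$$T\models\mu(x,y,z)\iff x,y,z\in G\ \text{ and }\ xy=z .$$

When this is possible, $G$ is *tree-automatic*. If moreover all the finite sets lie on the leftmost branch, $G$ is *word-automatic*, or FA-presentable. These definitions agree with the usual ones by automata, and nothing is gained by allowing an element to have several codes ([CoLö]). If $\mu$ may also mention finitely many fixed, possibly infinite, subsets of $T$, we call $G$ *tree-automatic with parameters*.

Two questions have shaped the study of word-automatic groups: which finitely generated groups have a presentation, and does $(\mathbb Q,+)$ have one? We answer both for trees.

**Theorem A.** *Let $G$ be tree-automatic, possibly with parameters. Every finitely generated subgroup $\Gamma$ of $G$ has a subgroup of finite index whose centralizer has finite index in $G$. In particular $\Gamma$ is virtually abelian.*

**Theorem B.** *Let $G$ be a tree-automatic abelian group. Then, for some $m\ge1$, $G\otimes\mathbb Z[1/m]$ is a free $\mathbb Z[1/m]$-module. In particular $(\mathbb Q,+)$ is not tree-automatic.*

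The two theorems and their proofs give the following.

**Conclusion.**

*a) A finitely generated group is tree-automatic iff it is virtually abelian.*

*b) A countable divisible abelian group embeds in a tree-automatic group iff it is a torsion group with finitely many non-zero primary components. So no tree-automatic group contains $\mathbb Q$ or $\mathbb Q/\mathbb Z$.*

*c) A non-zero subgroup of $\mathbb Q$ is tree-automatic iff it is isomorphic to some $\mathbb Z[1/k]$.*

*d) No infinite simple group is tree-automatic.*

For words, (a) was proved by Oliver and Thomas ([OlTh]) and extended to finitely generated subgroups by Nies and Thomas ([NiTh]). Both proofs use Gromov's theorem on polynomial growth. Tsankov ([Ts]) used Freiman's theorem to show that $\mathbb Q$ and $\mathbb Q/\mathbb Z$ are not word-automatic. Braun and Strüngmann ([BrSt]) went on to show that a torsion-free word-automatic abelian group is an extension of some $\mathbb Z^r$ by a finite direct sum of Prüfer groups.

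These arguments rely on there being only exponentially many words of length $n$. The number of trees of height $n$ is doubly exponential, and trees do present more groups: $(\mathbb Q_{>0},\cdot)$ is tree-automatic but not word-automatic (see [KNRS]). To my knowledge both questions were open for trees. The proofs below use neither Gromov's nor Freiman's theorem, so they also give new proofs for words. Parameters cannot be allowed in Theorem B, since $(\mathbb Q,+)$ has a presentation with parameters (see [KRSZ]).

The method comes from Lifsches and Shelah ([LiSh]). To refute a proposed definition of a choice function, they find parts of a tree with equal partial theories, by a pigeonhole or Ramsey argument, and exchange them. The formula cannot notice the exchange, although its value should be unique. We apply this to group words in place of a choice function. Uniqueness of the value then produces an equation in $G$ (2.1), from which everything else follows.

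Cutting a presentation along subtrees was also used by Delhommé ([De]) and in [CoLö]. The last step in the proof of Theorem B follows the pattern of P. Hall's generic freeness argument ([Ha]).

The facts we need from monadic logic are in §1, and the basic equation is proved in §2. Theorem A is proved in §3 and Theorem B in §4, independently of each other. For general background see [BGR] and [Ni].

## 1. Composition theorems

We cut $T$ at a node and show that, when a definable function is evaluated, each side needs only a bounded amount of information about the other.

**Definition 1.1.** Fix $l$ and let $\Sigma=\{0,1\}^l$. The root of $T$ is denoted by $\varepsilon$.

1. A *code* is a function $x:T\to\Sigma$ that is zero outside a finite set, its *support*. We identify it with an $l$-tuple of finite sets. The code with empty support is *blank*.
2. For $v\in T$ let $T_v=\{vu:u\in T\}$. The *inner part* of $x$ at $v$ is the code $\mathrm{in}_v(x):u\mapsto x(vu)$. The *outer part* $\mathrm{out}_v(x)$ is the restriction of $x$ to $T\setminus T_v$.
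3. A *context at $v$* is the outer part at $v$ of some code. If $b$ is a context at $v$ and $a$ is a code, $b[a]$ is the code with outer part $b$ and inner part $a$ at $v$. For tuples, $\bar b[\bar a]=(b_1[a_1],\dots,b_k[a_k])$.

**Notation 1.2.** Throughout, $G$ is a group whose elements are codes and whose multiplication is defined by a monadic formula with parameters $\bar P$. *Definable* means definable by a monadic formula with these parameters.

Finiteness of a set, the lexicographic order of $T$, and each individual code are definable. Hence so are $G$, the functions given by group words, and the centralizer of each finite subset of $G$.

A quantity that depends on a node $v$ is *bounded* if it has a finite bound independent of $v$.

**Definition 1.3.** Let $\bar X$ be a tuple of subsets of $T$.

The *inner $n$-theory* of $\bar X$ at $v$ is the set of monadic sentences of quantifier depth at most $n$ true in the substructure $T_v$, with $v$ named, expanded by the traces of $\bar P,\bar X$ on $T_v$.

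The *outer $n$-theory* is defined in the same way from the substructure $(T\setminus T_v)\cup\{v\}$, with $v$ named, expanded by the traces of $\bar P,\bar X$ on $T\setminus T_v$.

For $\bar X=\bar b[\bar a]$ and fixed $v$, the first depends only on $\bar a$ and the second only on $\bar b$. We call them the inner $n$-theory of $\bar a$ and the outer $n$-theory of $\bar b$.

**Fact 1.4.** *(A) For given $n$ and a given length of tuples, the number of inner and outer $n$-theories, over all nodes, is finite.*

*(B) The $n$-theory of a tuple determines that of any tuple obtained by deleting, repeating or permuting entries, or by adding empty sets.*

*(C) If there are no parameters, the inner $n$-theory of $\bar a$ does not depend on $v$, and the tuples of codes with a given inner $n$-theory form a definable set.*

**Theorem 1.5 (composition at a node).** *For every monadic formula $\varphi(\bar X,\bar P)$ the following holds for all large enough $n$. If the inner and outer $n$-theories of $\bar X$ at $v$ equal those of $\bar Y$ at $w$, then $T\models\varphi(\bar X,\bar P)\leftrightarrow\varphi(\bar Y,\bar P)$.*

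**Proof.** This is the simplest case of the composition theorems for trees; see [Sh], [GuSh] and §1 of [LiSh]. The two substructures meet only in the named node, and the relations between them are determined through that node. So winning strategies in the two monadic Ehrenfeucht games combine to one for $T$. ∎

**Claim 1.6.** *For every definable $f:G^k\to G$ the following holds for all large enough $n$, at every node $v$, whenever the displayed arguments lie in $G^k$.*

*(1) If $\bar b,\bar b'$ have the same outer $n$-theory, then $f(\bar b[\bar a])$ and $f(\bar b'[\bar a])$ have the same inner part.*

*(2) If $\bar a,\bar a'$ have the same inner $n$-theory, then $f(\bar b[\bar a])$ and $f(\bar b[\bar a'])$ have the same outer part.*

**Proof.** For $s\in\Sigma$ let $\psi_s(\bar x,Z)$ say that $Z$ is a singleton $\{z\}$ and that $f(\bar x)$ has value $s$ at $z$. Take $n$ as in 1.5 for all the $\psi_s$.

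In (1), let $z\in T_v$. The trace of $\{z\}$ outside $T_v$ is empty. So $(\bar b[\bar a],\{z\})$ and $(\bar b'[\bar a],\{z\})$ have equal inner and equal outer $n$-theories, and they satisfy the same $\psi_s$. For (2), argue in the same way with $z\notin T_v$. ∎

**Definition 1.7.** The *inner width* of $Y\subseteq G$ at $v$ is the number of inner parts at $v$ of members of $Y$. The *outer width* is the number of their outer parts.

**Conclusion 1.8.** *For every definable $f:G^k\to G$ there is a constant $C$, independent of $v$, such that if $Y_1,\dots,Y_k$ have inner width at most $L$ at $v$, then $f(Y_1\times\dots\times Y_k)$ has inner width at most $CL^k$ at $v$. The same holds for outer width.*

**Proof.** By 1.6(1), the inner part of $f(\bar b[\bar a])$ is determined by $\bar a$ and the outer $n$-theory of $\bar b$. Now use 1.4(A). For outer width use 1.6(2). ∎

## 2. Grids

A *grid* is an array of elements $b_j[a_i]$ of $G$. We show that in a large grid some change of context has the same effect, in the group, on two of the inner parts. The proof compares long products that can cancel in more ways than there are outer theories.

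**Lemma 2.1.** *There is a number $N$, depending only on the presentation, with the following property. Let $a_1,\dots,a_N$ be codes and $b_1,\dots,b_N$ contexts at a node $v$, repetitions allowed, with all $b_j[a_i]\in G$. Then for some $i\ne i'$ and $j\ne j'$,*
$$b_j[a_i]^{-1}\,b_{j'}[a_i]=b_j[a_{i'}]^{-1}\,b_{j'}[a_{i'}].$$

**Proof.** Take $n_0$ as in 1.6 for the function $x^{-1}y$, and let $K$ bound the number of outer $n_0$-theories of pairs of contexts. Then take $n_1$ as in 1.6 for the two functions
$$x_1\cdots x_K\qquad\text{and}\qquad(x_1\cdots x_K)^{-1}y_1\cdots y_K .$$

*Step 1.* By 1.4(A) and the finite Ramsey theorem, we can choose $N$, independently of $v$, so that the given sequences have subsequences, renamed
$$a_1,a_1',a_2,a_2',\dots,a_K,a_K'\qquad\text{and}\qquad b_1,b_1',b_2,b_2',\dots,b_K,b_K',$$
that are homogeneous in the following sense. All $K$-term subsequences of the first have the same inner $n_1$-theory, and all $K$-term subsequences of the second have the same outer $n_1$-theory.

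Let $\bar a=(a_1,\dots,a_K)$, and let $\bar a^k$ be $\bar a$ with $a_k$ replaced by $a_k'$. For $\bar c\in\{\bar a,\bar a^1,\dots,\bar a^K\}$ and $0\le m\le K$ put
$$p_m(\bar c)=b_1[c_1]\cdots b_m[c_m]\cdot b'_{m+1}[c_{m+1}]\cdots b'_K[c_K],\qquad q_m(\bar c)=p_K(\bar c)^{-1}p_m(\bar c).$$

By homogeneity, 1.4(B) and 1.6:

(i) the inner part of $p_m(\bar c)$ does not depend on $m$; call it $e(\bar c)$;

(ii) the outer part of $p_m(\bar c)$ does not depend on $\bar c$; call it $d_m$;

(iii) the outer part of $q_m(\bar c)$ does not depend on $\bar c$.

*Step 2.* Two of the $K+1$ pairs $(d_K,d_m)$ have the same outer $n_0$-theory, say those with indices $m<m'$. We have
$$q_m(\bar c)=d_K[e(\bar c)]^{-1}\,d_m[e(\bar c)],$$
and similarly for $m'$. So 1.6(1) gives:

(iv) for every $\bar c$, the elements $q_m(\bar c)$ and $q_{m'}(\bar c)$ have the same inner part.

*Step 3.* Let $k=m+1$, so $k\le m'$. In $q_{m'}(\bar c)$ the first $m'$ factors of the two products cancel, so $q_{m'}(\bar a)=q_{m'}(\bar a^k)$. By (iv), $q_m(\bar a)$ and $q_m(\bar a^k)$ have the same inner part. By (iii) they have the same outer part. Hence they are equal.

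Cancelling the first $m$ factors, we get for $\bar c\in\{\bar a,\bar a^k\}$
$$q_m(\bar c)=s^{-1}\cdot b_k[c_k]^{-1}\,b_k'[c_k]\cdot s',$$
where $s=b_{k+1}[a_{k+1}]\cdots b_K[a_K]$ and $s'=b'_{k+1}[a_{k+1}]\cdots b'_K[a_K]$. Therefore
$$b_k[a_k]^{-1}b_k'[a_k]=b_k[a_k']^{-1}b_k'[a_k'],$$
as required. ∎

**Conclusion 2.2.** *There is a number $N^*\ge2$, depending only on the presentation, with the following property. Suppose $g_1,\dots,g_{N^*}\in G$ have a common outer part at $v$, and $\gamma_1,\dots,\gamma_{N^*}\in G$ have a common inner part at $v$. Then $g_{i'}g_i^{-1}$ commutes with $\gamma_j^{-1}\gamma_{j'}$ for some $i<i'$ and $j\neq j'$.*

**Proof.** Let $b$ be the common outer part and $a$ the common inner part. Take $n$ as in 1.6 for multiplication. If $N^*$ is large enough, there are $N$ indices $j$ for which the outer $n$-theory of $(\mathrm{out}_v(\gamma_j),b)$ is the same, and $N$ indices $i$ for which the inner $n$-theory of $(a,\mathrm{in}_v(g_i))$ is the same.

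For these indices, the inner part of $\gamma_jg_i$ depends only on $i$ and its outer part only on $j$. So these products form a grid, and 2.1 gives $i\neq i'$ and $j\ne j'$ with
$$g_i^{-1}\gamma_j^{-1}\gamma_{j'}g_i=g_{i'}^{-1}\gamma_j^{-1}\gamma_{j'}g_{i'}.$$
This is the required commutation, and it is symmetric in $i,i'$. ∎

## 3. Finitely generated groups

The members of a fixed ball in a finitely generated subgroup $\Gamma$ have blank inner parts at all nodes far enough from the root. By 2.2, changes made beyond such a node nearly commute with $\Gamma$. Only finitely many nodes lie below a given level, so these changes account for a subgroup of finite index in $G$.

**Theorem 3.1.** *Let $G$ be tree-automatic with parameters, and let $N^*$ be as in 2.2. Let $\Gamma\le G$ be finitely generated, and let $\Gamma_0$ be the intersection of the subgroups of $\Gamma$ of index less than $N^*$. Then $\Gamma_0$ has finite index in $\Gamma$, and its centralizer $Z$ in $G$ has finite index in $G$. Consequently $\Gamma$ is virtually abelian.*

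**Proof.** A finitely generated group has finitely many subgroups of each finite index. So $\Gamma_0$ has finite index in $\Gamma$ and is finitely generated. Hence $Z$ is definable.

Let $S$ be a finite generating set of $\Gamma$ with $1\in S=S^{-1}$, and let $B=S^{N^*}$. Choose $d$ so that the supports of the members of $B$ contain only nodes of length less than $d$.

*Step 1.* We show:

$(*)$ If $|v|=d$ and $g_0,g_1,\dots\in G$ have a common outer part at $v$, then $g_{i'}g_i^{-1}\in Z$ for some $i<i'$.

Colour each pair $i<i'$ by the set of members of $B^{-1}B$ that commute with $g_{i'}g_i^{-1}$. By Ramsey's theorem we may assume that the colour is constant. Let $\Delta$ be the subgroup of those elements of $\Gamma$ that commute with $g_1g_0^{-1}$.

Suppose $[\Gamma:\Delta]\ge N^*$. The sets $S^k\Delta$ increase strictly with $k$ until they exhaust $\Gamma$. So there are $\gamma_1,\dots,\gamma_{N^*}\in B$ in distinct left cosets of $\Delta$. They all have blank inner part at $v$. By 2.2, some $\gamma_j^{-1}\gamma_{j'}$ with $j\neq j'$ commutes with some $g_{i'}g_i^{-1}$ with $i<i'$. As the colour is constant, $\gamma_j^{-1}\gamma_{j'}\in\Delta$, a contradiction.

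Thus $[\Gamma:\Delta]<N^*$. So $\Gamma_0\le\Delta$, that is, $g_1g_0^{-1}\in Z$.

*Step 2.* Suppose that $x_0,x_1,\dots\in G$ lie in distinct right cosets of $Z$. Take $n$ as in 1.5 for the formulas "$x\in G$" and "$x,y\in G$ and $yx^{-1}\in Z$". Passing to a subsequence, we may assume that:

(i) the $x_i$ agree at all nodes of length less than $d$;

(ii) for each $v$ of length $d$, the inner $n$-theory at $v$ of $(\mathrm{in}_v(x_i),\mathrm{in}_v(x_{i'}))$ is the same for all $i<i'$.

List the nodes of length $d$ as $v_1,\dots,v_{2^d}$. Put $y_0=x_0$, and obtain $y_k$ from $y_{k-1}$ by replacing its inner part at $v_k$ with that of $x_1$. By (i), $y_{2^d}=x_1$.

Assume $y_{k-1}\in G$. Let $v=v_k$, $b=\mathrm{out}_v(y_{k-1})$ and $g_i=b[\mathrm{in}_v(x_i)]$. Then $g_0=y_{k-1}$ and $g_1=y_k$. By (ii) and 1.5, all the $g_i$ belong to $G$. By $(*)$, $g_{i'}g_i^{-1}\in Z$ for some $i<i'$. By (ii) and 1.5 again, $g_1g_0^{-1}\in Z$.

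By induction, all the $y_k$ belong to $G$ and lie in one right coset of $Z$. This contradicts the choice of $x_0,x_1$.

So $Z$ has finite index in $G$, and $\Gamma_0\cap Z$ is an abelian subgroup of finite index in $\Gamma$. ∎

This proves Theorem A. Since $N^*$ does not depend on $\Gamma$, we also learn something about $G$ as a whole. Let $FC(G)$ be the normal subgroup of the elements with finitely many conjugates.

**Conclusion 3.2.** *The group $G/FC(G)$ satisfies every law of the symmetric group $\mathrm{Sym}(N^*)$.*

**Proof.** Let $w=1$ be such a law, let $\bar g$ be a tuple from $G$, and let $\Gamma=\langle\bar g\rangle$. Then $w(\bar g)$ acts trivially on every coset space of $\Gamma$ with fewer than $N^*$ points. So it lies in $\Gamma_0$, and by 3.1 its centralizer has finite index in $G$. ∎

**Conclusion 3.3.** *An infinite simple group is not tree-automatic, even with parameters.*

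**Proof.** Suppose $G$ is infinite and simple. It has trivial centre and no proper subgroup of finite index, so $FC(G)=1$. By 3.2, $G$ lies in the variety generated by $A=\mathrm{Sym}(N^*)$. Hence every finitely generated $H\le G$ is a quotient of a subgroup of a finite power of $A$. Such an $H$ is finite, and its chief factors have order at most $|A|$.

Fix $g\ne1$. The group $G$ is perfect and is generated by the conjugates of $g$. So there is a finitely generated $H_0\ni g$ such that $g$ lies in the derived subgroup of $\langle g^{H_0}\rangle$.

For every finitely generated $H\supseteq H_0$, the normal closure $\langle g^H\rangle$ is then perfect and non-trivial. Thus $g$ lies outside the Fitting subgroup of $H$, which is the intersection of the centralizers of the chief factors. So some homomorphism $H\to\mathrm{Sym}(|A|)$ does not kill $g$. By compactness, some homomorphism $G\to\mathrm{Sym}(|A|)$ does not kill $g$, a contradiction. ∎

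## 4. Abelian groups

In 4.1–4.7, $G$ is abelian and written additively, and there are **no parameters**. We show that any presentation of $G$ behaves like a positional notation. An element is a sum of digits, one for each node, and addition produces carries. Only boundedly many digits and carries occur at a node. This embeds $G$ in a group given by local relations that repeat regularly along the tree.

**Lemma 4.1.** *There is a definable map $r$ from codes to codes, with finite range and fixing the blank code, such that:*

*(1) if $b$ is a context at $v$ and $x=b[a]\in G$, then $h_v(x):=b[r(a)]\in G$;*

*(2) putting $t_v(x):=x-h_v(x)$, the outer width of $t_v(G)$ at $v$ is bounded.*

**Proof.** *Step 1.* Take $n$ as in 1.5 for "$x\in G$", and partition the codes by their inner $n$-theory. By 1.4 there are finitely many classes, all definable. Fix a class $D$. For any context $b$, either $b[a]\in G$ for all $a\in D$ or for none. In the first case say that $b$ *accepts* $D$.

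If $b,b'$ are contexts at a common node and both accept $D$, define an equivalence relation on $D$ by
$$a\,E_{b,b'}\,a'\iff b'[a]-b[a]=b'[a']-b[a'].$$
By 1.5 there is a single $n'$ such that, for any given $b,b'$, this condition depends only on the inner $n'$-theory of $(a,a')$. By 1.4, the set $\mathcal E$ of all the relations $E_{b,b'}$, over all nodes, is finite and consists of definable relations.

*Step 2.* Let $N$ be as in 2.1. Call a non-empty $Q\subseteq D$ *good* if there are $a_1,\dots,a_N\in Q$, repetitions allowed, such that for all $E\in\mathcal E$ and $i\ne i'$
$$a_i\,E\,a_{i'}\ \Longrightarrow\ Q\times Q\subseteq E.$$

We claim that every non-empty definable $Q\subseteq D$ has a finite partition into good definable sets. Let $\mathcal E_Q$ be the set of those $E\in\mathcal E$ that do not contain $Q\times Q$, and use induction on $|\mathcal E_Q|$.

If $\mathcal E_Q$ is empty, $Q$ is good. Otherwise pick elements $a_1,a_2,\dots$ of $Q$, for as long as possible, so that no two are related by a member of $\mathcal E_Q$. If we reach $N$ elements, $Q$ is good. If we stop earlier, $Q$ is covered by the finitely many definable sets
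$$\{a\in Q:a\,E\,a_i\},\qquad E\in\mathcal E_Q .$$
Make these disjoint. Each resulting non-empty set $Q'$ has $\mathcal E_{Q'}\subsetneq\mathcal E_Q$, so the induction hypothesis applies to it.

*Step 3.* Partition every class $D$ into good definable pieces. Choose a representative of each piece, taking the blank code in the piece that contains it. Let $r(a)$ be the representative of the piece of $a$. Then $r$ is definable, and (1) holds because $a$ and $r(a)$ lie in the same class.

Fix a node $v$ and a piece $Q\subseteq D$. For contexts at $v$ that accept $D$, write $b\approx b'$ if $b'[a]-b[a]$ is constant for $a\in Q$. This is an equivalence relation.

Given $N$ such contexts, apply 2.1 to them and to codes $a_1,\dots,a_N$ witnessing that $Q$ is good. We get $i\ne i'$ and $j\neq j'$ with $a_i\,E_{b_j,b_{j'}}\,a_{i'}$, and therefore $b_j\approx b_{j'}$. So $\approx$ has fewer than $N$ classes. Choose a context from each.

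If $x=b[a]\in G$ with $a\in Q$, and $b^*\approx b$ is the chosen context, then
$$t_v(x)=b[a]-b[r(a)]=b^*[a]-b^*[r(a)].$$
Hence $t_v(G)\subseteq Y-Y$, where $Y$ consists of the elements of $G$ whose outer part at $v$ was chosen for some piece. The outer width of $Y$ is at most $N$ times the number of pieces. Now (2) follows from 1.8. ∎

Since $r$ has finite range, $h_v(G)$ has bounded inner width at $v$. Since $r$ fixes the blank code, for each $x$ we have $t_v(x)=0$ for all but finitely many $v$.

**Definition 4.2.** For $x,y\in G$, the *digit* of $x$ and the *carry* of $x,y$ at $v$ are
$$c_v(x)=t_v(x)-t_{v0}(x)-t_{v1}(x),\qquad \kappa_v(x,y)=t_v(x)+t_v(y)-t_v(x+y).$$
Let $S_v\subseteq G$ consist of $0$, all digits at $v$ and all carries at $v$. For $v=\varepsilon$ include also the finite set $h_\varepsilon(G)$.

**Claim 4.3.** *The size of $S_v$ is bounded.*

**Proof.** We use 1.8 repeatedly. The set of carries at $v$ has bounded outer width at $v$, by 4.1(2). It has bounded inner width at $v$, because
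$$\kappa_v(x,y)=h_v(x+y)-h_v(x)-h_v(y).$$
So the number of carries is bounded.

The outer part of a code at $v$ is a restriction of its outer part at $v0$, and also of its outer part at $v1$. So $t_v(G)$, $t_{v0}(G)$ and $t_{v1}(G)$ have bounded outer width at $v$. The same then holds for $c_v(G)$.

Next,
$$c_v(x)=h_{v0}(x)-h_v(x)-t_{v1}(x).$$
The sets $h_{v0}(G)$ and $h_v(G)$ have bounded inner width at $v0$. So does $t_{v1}(G)$, since the outer part of a code at $v1$ determines its inner part at $v0$. Hence $c_v(G)$ has bounded inner width at $v0$, and symmetrically at $v1$.

A code is determined by its outer part at $v$, its value at $v$, and its inner parts at $v0$ and $v1$. So the number of digits is bounded. ∎

**Definition 4.4.** Let $\widehat G$ be the abelian group with generators $[v,g]$, for $v\in T$ and $g\in S_v$, and with the following *relations at $v$*, for each $v\in T$:
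$$e_1[v_1,g_1]+\dots+e_k[v_k,g_k]=0$$
whenever $k\le6$, $e_i=\pm1$, $v_i\in\{v,v0,v1\}$, $g_i\in S_{v_i}$, and $e_1g_1+\dots+e_kg_k=0$ in $G$. Repetitions are allowed. In particular $[v,0]=0$.

**Claim 4.5.** *$G$ embeds in $\widehat G$.*

**Proof.** The map $[v,g]\mapsto g$ extends to a homomorphism $\pi:\widehat G\to G$. For $x\in G$ put
$$\sigma(x)=[\varepsilon,h_\varepsilon(x)]+\sum_{v\in T}[v,c_v(x)].$$
Almost all terms vanish. The sum $\sum_vc_v(x)$ telescopes to $t_\varepsilon(x)$, so $\pi\sigma(x)=x$. It remains to show that $\sigma$ is additive.

Fix $x,y$ and write $\kappa_v=\kappa_v(x,y)$. In $G$ we have
$$h_\varepsilon(x)+h_\varepsilon(y)-h_\varepsilon(x+y)=-\kappa_\varepsilon,$$
$$c_v(x)+c_v(y)-c_v(x+y)=\kappa_v-\kappa_{v0}-\kappa_{v1}.$$
Each equation has at most six terms and so gives a relation of $\widehat G$. Therefore
$$\sigma(x)+\sigma(y)-\sigma(x+y)=-[\varepsilon,\kappa_\varepsilon]+\sum_{v\in T}\bigl([v,\kappa_v]-[v0,\kappa_{v0}]-[v1,\kappa_{v1}]\bigr).$$
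As $\kappa_v=0$ for almost all $v$, the right side telescopes to $0$. ∎

**Claim 4.6.** *Let $\widehat G_n$ be the subgroup generated by the $[v,g]$ with $|v|<n$. There is $m\ge1$ that annihilates the torsion subgroup of $\widehat G_{n+1}/\widehat G_n$ for every $n$.*

**Proof.** *Step 1.* The relation $y=h_v(x)$ is definable in $(v,x,y)$: relativize the definition of $r$ to $T_v$, and require that $x,y$ agree outside $T_v$. So the relation $g\in S_v$ is definable in $(v,g)$.

The codes have a definable linear order: fix an order on $\Sigma$, and compare two codes at the lexicographically first of the finitely many nodes where they differ. Enumerate each $S_v$ in this order.

Let the *label* $\lambda(v)$ record the sizes of $S_v,S_{v0},S_{v1}$ and the set of relations at $v$. In these relations a generator $[vu,g]$ is written as the pair consisting of $u$ and the position of $g$ in $S_{vu}$. By 4.3 there are finitely many labels, and the set of nodes with a given label is definable.

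Apply 1.5 at $v$ to the singleton $\{vu\}$ and the formulas defining these sets. Its inner theory depends only on $u$. Its outer theory is that of the empty set at $v$. So, as $v$ ranges over $T$, only finitely many functions $u\mapsto\lambda(vu)$ occur.

*Step 2.* Let $M_v$ be the abelian group with the following presentation. Its generators are the $[w,g]$ with $w\in T_v\setminus\{v\}$. Its relations are those at the nodes of $T_v$, with every $[v,g]$ replaced by $0$. Let $W_v\le M_v$ be the subgroup generated by the generators at $v0$ and $v1$.

The group $W_v$ is finitely generated, and its isomorphism type is determined by the function $u\mapsto\lambda(vu)$. By Step 1, finitely many types occur. Choose $m$ annihilating the torsion of all the $W_v$ and of the finitely generated group $\widehat G_1$.

Setting the generators at nodes of length at most $n$ equal to $0$ makes the relations at nodes of length less than $n$ trivial. The other generators and relations split according to the node of length $n$ above which they lie. Hence
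$$\widehat G/\widehat G_{n+1}\cong\bigoplus_{|v|=n}M_v,\qquad \widehat G_{n+2}/\widehat G_{n+1}\cong\bigoplus_{|v|=n}W_v .$$
Together with $\widehat G_0=0$, this proves the claim. ∎

Theorem B is contained in the next statement.

**Theorem 4.7.** *Let $G$ be a tree-automatic abelian group. There are $m\ge1$ and finitely generated subgroups $0=G_0\le G_1\le\cdots$ with union $G$ such that $m$ annihilates the torsion of every $G_{n+1}/G_n$. Consequently $G\otimes\mathbb Z[1/m]$ is a free $\mathbb Z[1/m]$-module, and $G\not\cong(\mathbb Q,+)$.*

**Proof.** Regard $G$ as a subgroup of $\widehat G$ by 4.5, and let $G_n=G\cap\widehat G_n$. By 4.3, $\widehat G_n$ is finitely generated, hence so is $G_n$. The quotient $G_{n+1}/G_n$ embeds in $\widehat G_{n+1}/\widehat G_n$, so the $m$ of 4.6 is as required.

Let $\Lambda=\mathbb Z[1/m]$. Localization is exact, so $G\otimes\Lambda$ is the union of the increasing chain $G_n\otimes\Lambda$. The successive quotients $(G_{n+1}/G_n)\otimes\Lambda$ are free. Thus a basis of each term extends to a basis of the next, and the union of these bases is a basis of $G\otimes\Lambda$.

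Finally, a non-zero free $\Lambda$-module is not divisible by any prime that does not divide $m$, whereas $\mathbb Q\otimes\Lambda=\mathbb Q$ is divisible. ∎

We return to arbitrary groups and combine the two theorems.

**Conclusion 4.8.**

*a) A finitely generated group is tree-automatic iff it is virtually abelian.*

*b) A countable divisible abelian group embeds in a tree-automatic group iff it is a torsion group with finitely many non-zero primary components.*

*c) A non-zero subgroup of $\mathbb Q$ is tree-automatic iff it is isomorphic to some $\mathbb Z[1/k]$.*

*d) No infinite simple group is tree-automatic.*

**Proof.** (a) One direction is 3.1. Conversely, finitely generated virtually abelian groups are word-automatic ([OlTh]).

(b) Let $D$ be a divisible abelian subgroup of a tree-automatic group $G$, and let $F=FC(G)$. By 3.2, $G/F$ has finite exponent, so $D\le F$. As $D$ has no proper subgroup of finite index, it centralizes every element of $F$. Thus $D$ lies in the centre of $F$.

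The subgroup $F$ is definable, since $g\in F$ iff some finite set of nodes contains the supports of all conjugates of $g$. So the centre of $F$ is a tree-automatic abelian group. By 4.7, for some $m$, $D\otimes\mathbb Z[1/m]$ is a divisible subgroup of a free $\mathbb Z[1/m]$-module, and is therefore $0$. So each element of $D$ is annihilated by a power of $m$.

Conversely, the Prüfer group $\mathbb Z[1/p]/\mathbb Z$ is presented by writing base-$p$ digits along a branch. A direct sum of finitely or countably many copies is presented by writing the $i$-th coordinate on the nodes $0^i1^j$, $j\ge1$. The groups in (b) are finite direct sums of such groups, and finite direct sums are presented by concatenating tuples.

(c) Let $0\ne G\le\mathbb Q$ be tree-automatic. By 4.7, $G\otimes\mathbb Z[1/m]$ is free of rank one. After multiplying $G$ by a rational we may therefore assume $\mathbb Z\le G\le\mathbb Z[1/m]$. Then $G/\mathbb Z$ has finitely many non-zero primary components, each finite cyclic or a Prüfer group. So $G=\frac1d\,\mathbb Z[1/k]$ for some $d,k\geq 1$.

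Conversely, $\mathbb Z$ is presented in binary. For $k\ge2$, $\mathbb Z[1/k]$ is presented in base $k$, with a sign and with separate coordinates for the integral and fractional digits.

(d) This is 3.3. ∎
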